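\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\act}{\curvearrowright}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Strong ergodicity and modular equivalence relations]{Strong ergodicity and homomorphisms into\\ modular equivalence relations}
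\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Borel homomorphism from a strongly ergodic compact action to a modular action essentially factors through the maximal profinite factor. This removes both the spectral gap and the countable-to-one assumptions from a rigidity theorem of Ioana. We also show that a strongly ergodic action is antimodular as soon as it has one non-profinite compact factor, and that strongly ergodic $C^1$ actions have only trivial homomorphisms to modular actions. Conversely, if a dense subgroup of a compact connected simple Lie group $G$ has no spectral gap, then its action on every homogeneous space of $G$ is orbit equivalent to a profinite action. Hence the measured form of Kechris' question on $SO(3)$ is equivalent to the spectral gap conjecture for $SO(3)$. Finally, we characterize the translation actions on finite dimensional compact groups which are orbit equivalent to profinite actions.
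\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of when the orbits of a countable group action can be generated by, or mapped into those of, an inverse limit of actions on countable sets. We begin with some terminology.

Throughout, $\Gamma$ and $\Delta$ are countable groups, probability spaces are standard, and compact groups are metrizable. A Borel action $\Delta\act Y$ is \emph{modular} if the points of $Y$ are separated by a sequence of $\Delta$-invariant countable Borel partitions \cite{Hj03}. A probability measure preserving (\emph{p.m.p.}) action is \emph{profinite} if the same holds, off a null set, with finite partitions. The ergodic \emph{compact} actions are the translation actions $\Gamma\act G/H$, where $\Gamma$ maps densely into a compact group $G$ and $H<G$ is closed. A Borel action is \emph{antimodular} if its orbit equivalence relation has no countable-to-one Borel homomorphism to that of a modular action \cite{Ke05}.

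Given a nonsingular action $\Gamma\act(X,\mu)$, a \emph{homomorphism} to $\Delta\act Y$ will mean a Borel map $\alpha:X\to Y$ such that $\alpha(\Gamma x)\subset\Delta\alpha(x)$ for almost every $x$. We call $\alpha$ \emph{countable-to-one} if it is so on a co-null set, and \emph{trivial} if it maps a co-null set into one orbit. The action is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(\gamma A_n\triangle A_n)\to0$ for all $\gamma\in\Gamma$. For p.m.p. actions this follows from \emph{spectral gap}, that is, the absence of almost invariant vectors in $L^2(X)\ominus\mathbb C1$. It is strictly weaker, even for compact actions \cite{AE10}.

Hjorth \cite{Hj03}, Kechris \cite{Ke05}, and Epstein and Tsankov \cite{ET07} proved antimodularity for actions whose Koopman representation on $L^2(X)\ominus\mathbb C1$ is not amenable. Compact actions were first treated by Ioana \cite{Io18}. His main theorem assumes that $\Gamma\act X$ is ergodic and p.m.p., and that $L^2(X\times X)\ominus L^2(X\times X)^\Gamma$ has no almost invariant vectors. It concludes that if there is a countable-to-one homomorphism to a modular action, then $\Gamma\act X$ is profinite. Our first result strengthens this theorem.

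\begin{main}\label{A}
Let $\Gamma\act(X,\mu)$ be a strongly ergodic p.m.p. action and let $\alpha$ be a homomorphism to a modular action $\Delta\act Y$.
\begin{enumerate}
\item If $\alpha$ is countable-to-one, then every compact factor of $\Gamma\act X$ is profinite.
\item Suppose that $\Gamma\act X$ is compact, with maximal profinite factor $q:X\to Z$. Then, with no assumption on $\alpha$, there is a Borel map $\beta:Z\to Y$ such that $\alpha(x)\in\Delta\beta(q(x))$ for almost every $x$.
\end{enumerate}
\end{main}

Under Ioana's hypotheses the action has spectral gap, and it is compact by \cite[Lemmas 2.1 and 3.1]{Io18}. So either part of Theorem \ref{A} gives his conclusion. Homomorphisms which are not countable-to-one were studied in \cite{Io13}, under spectral gap and with translation actions as targets. Here the target is an arbitrary modular action, free or not.

The absence of homomorphisms persists for smooth actions which are far from isometric.

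\begin{main}\label{B}
Let $\Gamma$ act by $C^1$ diffeomorphisms on a manifold $M$ of positive dimension, and let $\mu$ be an absolutely continuous quasi-invariant probability measure. If $\Gamma\act(M,\mu)$ is strongly ergodic, then all its homomorphisms to modular actions are trivial.
\end{main}

For instance, an ergodic $C^1$ action of a property (T) group preserving a finite volume has no infinite profinite factor. The hypothesis of strong ergodicity is optimal:

\begin{mcor}\label{C}
Let $\Gamma\act(X,\mu)$ be an ergodic action which is either a translation action on $G/H$, with $G$ compact and connected, or a $C^1$ action with $\mu$ as in Theorem \ref{B}. Then all its homomorphisms to modular actions are trivial if and only if it is strongly ergodic.
\end{mcor}

Kechris asked whether $\mathbb F_2\act SO(3)$ is antimodular for every embedding $\mathbb F_2<SO(3)$ \cite[Section 5(G)]{Ke05}. By \cite{Io18} this holds when the action has spectral gap. Spectral gap is known for generators with algebraic entries \cite{BG06,BdS14}, and the \emph{spectral gap conjecture} predicts it for all dense subgroups (see \cite{GJS99} and, for recent work, \cite{PS26}). One might hope to prove antimodularity without the conjecture. We show that spectral gap is in fact necessary.

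\begin{main}\label{D}
Let $\Gamma$ be a countable dense subgroup of a compact connected simple Lie group $G$, and let $H<G$ be a proper closed subgroup. The following are equivalent:
\begin{enumerate}
\item $\Gamma\act G$ has spectral gap.
\item $\Gamma\act G/H$ is strongly ergodic.
\item Every homomorphism from $\Gamma\act G/H$ to a modular action is trivial.
\item The restriction of $\Gamma\act G/H$ to every invariant co-null Borel set is antimodular.
\item $\Gamma\act G/H$ is not orbit equivalent to a profinite action.
\end{enumerate}
\end{main}

For groups which are not simple, the exact obstruction is a spectral gap in a single direction. Let $\Gamma$ be dense in a compact group $G$. Call a one-parameter subgroup $(a_t)_{t\in\R}$ of $G$ \emph{rigid} if every sequence of unit vectors $\xi_n\in L^2(G)$ which is almost invariant under left translation by $\Gamma$ satisfies $\|\xi_n(\,\cdot\,a_t)-\xi_n\|_2\to0$ for all $t$. Recall that $G$ is \emph{finite dimensional} if $G/K$ is a Lie group for some totally disconnected closed normal subgroup $K$.

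\begin{main}\label{E}
Let $\Gamma$ be a countable dense subgroup of a finite dimensional compact group $G$. Then $\Gamma\act G$ is orbit equivalent to a profinite action if and only if no non-trivial one-parameter subgroup of $G$ is rigid. The ``only if'' part holds for all compact groups.
\end{main}

Example \ref{ex} deduces that, for every embedding $\mathbb F_2<SO(3)$, the action on the product of $SO(3)$ with the profinite completion $\widehat{\mathbb F}_2$ is orbit equivalent to a profinite action. Thus this property does not pass to factors, and in Theorem \ref{A}(1) it would not suffice to assume spectral gap for the factor. Concerning Kechris' question, we obtain:

\begin{mcor}\label{F}
Let $\Gamma<SO(3)$ be a countable dense subgroup. Then $\Gamma\act SO(3)$ has spectral gap if and only if there is a Borel probability measure $\nu$ on $SO(3)$ such that the restriction of the action to every invariant $\nu$-co-null Borel set is antimodular. In particular, the latter holds for all embeddings of $\mathbb F_2$ if and only if the spectral gap conjecture holds for $SO(3)$.
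\end{mcor}

We do not settle the spectral gap conjecture, nor the purely Borel form of Kechris' question. Corollary \ref{F} says that a positive answer witnessed by a measure, even a singular one, would prove the conjecture. We also leave open the classification of general compact actions which are not strongly ergodic, beyond Theorems \ref{D} and \ref{E}.

\subsection{Comments on the proofs}
As in \cite{Hj03,Ke05,ET07,Io18}, we pull back the invariant partitions of $Y$. As in \cite{Io13}, we use that the elements of $\Delta$ which implement $\alpha$ usually agree at nearby points. We do not use approximate subgroups, the main tool of \cite{Io18}. Instead, we note that the shape of the atom containing $x$, as seen from $x$ at a small scale, is an almost invariant function of $x$. By strong ergodicity it hardly depends on $x$. We then vary the scale continuously until such homogeneity becomes impossible. The final contradiction comes from the analyticity of Gaussian averages, an idea of Kirchheim and Preiss \cite{KP02}, in Theorem \ref{A}(1), and from a heat kernel inequality in Theorem \ref{A}(2). In Theorem \ref{B} there is no invariant metric, and we build a substitute from semiclassical measures (cf. \cite{Ge91}).

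For the converses, we turn almost invariant vectors into random almost invariant colorings whose color classes break into small separated clusters. The rounding procedures are borrowed from computer science \cite{GW95,KT02,Ho09}. The clusters form almost invariant partitions, which we perturb into invariant ones.

\subsection{Organization of the paper}
Section 2 collects the general ingredients. Theorems \ref{A} and \ref{B} are proved in Sections 3 and 4, Theorems \ref{D} and \ref{E} in Section 5, and the corollaries in Section 6.

\section{Ingredients for the proofs}

\subsection{Conventions}
We write $m_G$ for Haar measure. We use strong ergodicity in the following standard form: a uniformly bounded sequence of functions which is \emph{almost invariant}, meaning that $\|F_n\circ\gamma-F_n\|_1\to0$ for all $\gamma$, satisfies $\|F_n-\int F_n\dd\mu\|_1\to0$.

Let $\alpha$ be a homomorphism to a modular action $\Delta\act Y$. Fix a refining sequence of invariant countable partitions which separates the points of $Y$. Let $\ell_n(x)\in\N$ be the index of the atom of the $n$-th partition containing $\alpha(x)$. Fix a Borel map $w:\Gamma\times X\to\Delta$ with $\alpha(\gamma x)=w(\gamma,x)\alpha(x)$ almost everywhere. For $x,y$ in a co-null set and for all $n,\gamma$,
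\begin{equation}\label{w}
\text{if }w(\gamma,x)=w(\gamma,y),\text{ then}\qquad \ell_n(\gamma x)=\ell_n(\gamma y)\iff\ell_n(x)=\ell_n(y).
\end{equation}

\subsection{Almost invariant partitions}
Let $\Gamma\act(X,\mu)$ be p.m.p. For countable measurable partitions, let $\cP(x)$ denote the atom containing $x$, and consider the pseudometric
\[\partial(\cP,\cQ)=\inf\{\mu(X\setminus E):\cP|_E=\cQ|_E\}.\]
A sequence $(\cP_n)$ is \emph{approximating} if
\begin{itemize}
\item[(a)] $\partial(\cP_n\vee\cQ,\cP_n)\to0$ for every finite, and hence every countable, partition $\cQ$;
\item[(b)] $\partial(\gamma^{-1}\cP_n,\cP_n)\to0$ for every $\gamma\in\Gamma$.
\end{itemize}
Condition (a) implies that $\mathbb E(f\,|\,\cP_n)\to f$ for all $f\in L^2(X)$. Both conditions survive perturbations of size $o(1)$ in $\partial$, so we can always take the $\cP_n$ finite. Since $\Gamma$ is closed under inverses, (b) holds as soon as for each $\gamma$ there are sets of measure $1-o(1)$ on which $\cP_n(x)=\cP_n(y)$ implies $\cP_n(\gamma x)=\cP_n(\gamma y)$. Finally, the identity $\int\mu(\cP(x)\setminus E)/\mu(\cP(x))\dd\mu(x)=\mu(X\setminus E)$ shows that
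\begin{equation}\label{size}
\partial(\cP_n,\cP_n')\to0\quad\Longrightarrow\quad\mu(\cP_n(x))/\mu(\cP'_n(x))\to1\text{ in measure.}
\end{equation}

Tsankov characterized profinite equivalence relations by almost invariant partitions in an unpublished note \cite{Ts09}, described in \cite{Io18}. We prove the version that we need, in which the atoms may have different measures.

\begin{proposition}\label{part}
For an ergodic p.m.p. action $\Gamma\act(X,\mu)$ the following are equivalent:
\begin{enumerate}
\item It is orbit equivalent to a profinite action.
\item It has a countable-to-one homomorphism to a modular action.
\item It has an approximating sequence of partitions.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Assume (2). By the Lusin--Novikov theorem, after replacing $\Delta\act Y$ with $\Delta\times\mathbb Z\act Y\times\mathbb Z$ we may take $\alpha$ injective. The partitions $\cP_n$ into level sets of $\ell_n$ then increase and separate points, which gives (a). Applying (a) to the level sets of $w(\gamma,\cdot)$ and using \eqref{w} gives (b).

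Assume (3). We may suppose that $\mu$ is non-atomic. Let $[\mathcal R]$ be the full group of the orbit equivalence relation. By (a), condition (b) extends from $\Gamma$ to $[\mathcal R]$.

\emph{Step 1. There is an approximating sequence of finite partitions such that $\mu(\cP_n(x))/a_n\to1$ in measure, for some $a_n>0$.}

By a diagonal argument, it is enough to fix $\eta>0$ and obtain $|\log(\mu(\cP_n(x))/a_n)|\le3\eta$ off sets of measure $o(1)$. Start with any approximating sequence of finite partitions and put $h_n(x)=\log\mu(\cP_n(x))$. By \eqref{size}, $h_n\circ\gamma-h_n\to0$ in measure. Averaging over $\theta\in[0,1]$, we find $\theta_n$ such that $j_n=\lfloor h_n/\eta+\theta_n\rfloor$ satisfies $\mu\{j_n\circ\gamma\ne j_n\}\to0$ for all $\gamma$. If the action is strongly ergodic, then all unions of level sets of $j_n$ have measure close to $0$ or $1$. So one level set has measure $1-o(1)$, and we are done.

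Otherwise, there are almost invariant sets whose measures converge to a number in $(0,1)$. By ergodicity, almost invariant sets are asymptotically independent of any fixed set. Taking joins and then grouping atoms, we get for every $k$ an almost invariant sequence of maps $X\to\{1,\dots,k\}$ which are asymptotically equidistributed on any fixed set. Now fix $n$. Take $a_n$ so small that for each value $j$ of $j_n$ there is an integer $k(j)$ with $|\log(k(j)a_n)-\eta j|\le\eta$. Split all atoms on which $j_n=j$ by one map $u_j:X\to\{1,\dots,k(j)\}$. We can arrange that the pieces of each such atom $A$ have measure within a factor $e^\eta$ of $\mu(A)/k(j)$, and that $\sum_j\mu\{u_j\circ\gamma\ne u_j\}<1/n$ for the first $n$ elements of $\Gamma$. The refined partitions are as required.

\emph{Step 2. Every equipartition $\cQ$ (that is, finite partition into sets of equal measure) is refined by an approximating sequence of equipartitions.}

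By (a) and \eqref{size}, we may assume that the partitions from Step 1 refine $\cQ$. Since $a_n\to0$, there are numbers $b_n$ of the form $1/(k|\cQ|)$ such that $b_n/a_n\to1$ and $\mu\{x:\mu(\cP_n(x))\ge b_n\}\to1$. Trim each atom of measure at least $b_n$ down to measure $b_n$. The rest of $X$ has measure $o(1)$ and meets each atom of $\cQ$ in a set whose measure is a multiple of $b_n$. Cut these sets into pieces of measure $b_n$.

\emph{Step 3. Construction of the profinite action.}

Let $(\gamma_n)$ list each element of $\Gamma$ infinitely often, and let $(C_n)$ be dense in the measure algebra. Start with $\cQ_1=\{X\}$ and $\mathcal F=\emptyset$. At stage $n$ we have refining equipartitions $\cQ_1,\dots,\cQ_n$ and a finite list $\mathcal F$ of elements of $[\mathcal R]$ which permute each of them. For $A,B\in\cQ_n$, some permutation of $\cQ_n$ respecting the coarser partitions takes $A$ to $B$. By ergodicity, it is induced by an element of $[\mathcal R]$ equal to $\gamma_n$ on $A\cap\gamma_n^{-1}B$. Add these elements to $\mathcal F$.

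By Step 2, choose an equipartition $\cQ_{n+1}$ which refines $\cQ_n$, approximates $C_1,\dots,C_n$ within $2^{-n}$, and agrees with $g^{-1}\cQ_{n+1}$ on a set $E_g$ for each $g\in\mathcal F$, where $\sum_g\mu(X\setminus E_g)<2^{-n}$. The map $g|_{E_g}$ induces a partial injection of $\cQ_{n+1}$. It extends to a permutation lying over the one that $g$ induces on $\cQ_n$. By ergodicity, we can modify $g$ outside $E_g$ so that it induces this permutation. This ends stage $n$.

Each entry of the list converges in the uniform metric of $[\mathcal R]$, and its limit permutes every $\cQ_n$. The countable group $\Delta$ generated by the limits therefore acts profinitely. Moreover, $\gamma_nx\in\Delta x$ off a set of measure at most $2^{1-n}$. So $\Delta$ and $\Gamma$ have the same orbits almost everywhere.
\end{proof}

\begin{lemma}\label{cluster}
Let $\Gamma\act(X,\mu)$ be a p.m.p. action on a compact metric space. Let $\dist_j$ be continuous $\Gamma$-invariant pseudometrics and let $\delta_j>0$ be such that sets of $\dist_j$-diameter at most $\delta_j$ have diameter $o(1)$ in $X$. Suppose that Borel colorings $c_j:X\to\N$ and Borel sets $E_j$ satisfy:
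\begin{enumerate}
\item $\mu(E_j)\to1$, and $\mu\{c_j\circ\gamma\ne c_j\}\to0$ for all $\gamma$.
\item No two points of $E_j$ of the same color are at $\dist_j$-distance in $(\delta_j,2\delta_j]$.
\end{enumerate}
Then the action has an approximating sequence of partitions.
\end{lemma}

\begin{proof}
By (2), the conditions $c_j(x)=c_j(y)$ and $\dist_j(x,y)\le\delta_j$ define an equivalence relation on $E_j$. Its classes are relatively open in the sets $E_j\cap c_j^{-1}(i)$, so together with $X\setminus E_j$ they form a countable Borel partition $\cP_j$. The classes have diameter $o(1)$, so (a) follows from the inner regularity of $\mu$. The partitions $\cP_j$ and $\gamma^{-1}\cP_j$ agree on $E_j\cap\gamma^{-1}E_j\cap\{c_j\circ\gamma=c_j\}$, which gives (b).
\end{proof}

\subsection{Heat kernels}
The next lemma is in the spirit of Ledoux's proof of Buser's inequality \cite{Le94}. It is important that the constant does not depend on the dimension.

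\begin{lemma}\label{heat}
Let $N$ be a compact connected Lie group with a bi-invariant metric, and let $\omega_t$ be its heat kernel measure at time $t>0$. For a measurable map $\ell:N\to\N$, put $\rho(g)=\omega_t\{h:\ell(hg)=\ell(g)\}$. Then
\[\int(1-\rho)\dd m_N\le12\,m_N\{\rho<3/4\}.\]
\end{lemma}

\begin{proof}
Put $\eps=m_N\{\rho<3/4\}$, and let $P_t=e^{tL}$ be the heat semigroup. Let $\chi:\N\to\{\pm1\}$ and $f=\chi\circ\ell$, so that $fP_tf\ge2\rho-1$. Since $N$ has non-negative Ricci curvature, $2t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2\le1$ by \cite[Theorem 4.7.2]{BGL14}. Let $u$ be the truncation of $2P_tf$ to $[-1,1]$. Almost everywhere on $\{\rho\ge3/4\}$ we have $u=f$ and $\nabla u=0$. Thus $\|u-f\|_2\le2\sqrt\eps$ and $\langle(1-P_t)u,u\rangle\le t\|\nabla u\|_2^2\le2\eps$. As $0\le1-P_t\le1$, we get
\[1-\langle P_tf,f\rangle\le(2+\sqrt2)^2\eps\le12\eps.\]
If the values of $\chi$ are independent uniform signs, then the mean of $\langle P_tf,f\rangle$ is $\int\rho\dd m_N$.
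\end{proof}

\section{Proof of Theorem \ref{A}}

We use the following consequence of the Peter--Weyl theorem. If $\Gamma\act G/H$ is not profinite, then some finite dimensional orthogonal representation of $G$ has an $H$-fixed vector $v$ with infinite orbit. Indeed, otherwise the functions $gH\mapsto\langle gv,v'\rangle$, which span a dense subspace of $L^2(G/H)$, would all come from finite factors. The orbit $Gv$ is a compact submanifold of positive dimension, and with its normalized volume it is a factor of $G/H$.

\subsection{Proof of part (1)}
Suppose that some compact factor is not profinite. Then $\Gamma$ acts orthogonally on some $\R^N$, preserving a compact submanifold $M$ of dimension $d\ge1$, and there is an equivariant map $p:X\to M$ which sends $\mu$ to the normalized volume. By Proposition \ref{part}, there is an approximating sequence $(\cP_n)$ of finite partitions. For an atom $A$ put $\nu_A=p_*(\mu|_A)$.

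For a non-zero measure $\nu$ on $\R^N$ of at most polynomial growth, and $t>0$, define
\[U_t\nu(y)=\int e^{-|y-y'|^2/t^2}\dd\nu(y'),\qquad R_t\nu=\frac{U_t\nu}{U_{2t}\nu}\in(0,1].\]
Let $W(y)=(1+|y|)^{-N-1}$. There is $C=C(N)$ such that for all finite measures $\nu\neq0$ and $\tau$,
\begin{equation}\label{cubes}
\iint\frac{W((y'-y)/t)}{U_t\nu(y)}\dd\tau(y')\dd\nu(y)\le C\|\tau\|.
\end{equation}
To see this, fix $y'$, tile $\R^N$ by cubes $Q$ of diameter $t$, and use that $U_t\nu\ge\nu(Q)/e$ on $Q$. Since $|R_t\nu-R_t\nu'|\le2U_{2t}|\nu-\nu'|/U_{2t}\nu$, inequality \eqref{cubes} at scale $2t$ gives $C'=C'(N)$ with
\begin{equation}\label{robust}
\int|R_t\nu-R_t\nu'|\dd\nu\le C'\|\nu-\nu'\|.
\end{equation}

Put $F_{n,t}(x)=R_t\nu_{\cP_n(x)}(p(x))$ and $\Theta_n(t)=\int F_{n,t}\dd\mu$. The function $F_{n,t}\circ\gamma$ is obtained in the same way from $\gamma^{-1}\cP_n$. Suppose that this partition agrees with $\cP_n$ on $E$. Summing \eqref{robust} over corresponding atoms gives $\|F_{n,t}\circ\gamma-F_{n,t}\|_1\le(2C'+1)\mu(X\setminus E)$ for all $t$. By strong ergodicity,
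\begin{equation}\label{conc}
\sup_{t>0}\|F_{n,t}-\Theta_n(t)\|_1\to0.
\end{equation}

\emph{Choice of the scale.} Each $\Theta_n$ is continuous. The measures $\nu_A$ have bounded densities on $M$, so Lebesgue's differentiation theorem gives $\Theta_n(t)\to2^{-d}$ as $t\to0$. For a probability measure $\nu$ we have $R_t\nu(y)\ge U_t\nu(y)\ge1-t^{-2}\int|y-y'|^2\dd\nu(y')$. Hence, for fixed $t$,
\[\Theta_n(t)\ge1-2t^{-2}\|p-\mathbb E(p\,|\,\cP_n)\|_2^2\to1.\]
Let $a=2^{1/2-d}$. For large $n$ there is a least $t_n>0$ with $\Theta_n(t_n)=a$, and $t_n\to0$. Pass to a subsequence along which $a_k=\lim_n\Theta_n(2^{-k}t_n)$ exists for all $k\ge0$. Then $a_0=a$ and $a_k\le a$.

\emph{Passing to a limit.} By \eqref{conc}, there are positive numbers $\eps_n\to0$ and atoms $A_n\in\cP_n$ such that $\nu_n=\nu_{A_n}/\mu(A_n)$ satisfies
\[\int f_n\dd\nu_n\le\eps_n,\qquad\text{where }f_n=\sum_{k\ge0}2^{-k}|R_{2^{-k}t_n}\nu_n-a_k|.\]
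For $y_n\in M$, let $\sigma_n$ be the image of $\nu_n/U_{t_n}\nu_n(y_n)$ under $y\mapsto(y-y_n)/t_n$, so that $U_1\sigma_n(0)=1$. By \eqref{cubes} with $\tau=(1+f_n/\eps_n)\nu_n$, we can choose $y_n$ such that
\[\int W\dd\sigma_n\le2C,\qquad\int W\sum_{k\ge0}2^{-k}|R_{2^{-k}}\sigma_n-a_k|\dd\sigma_n\le2C\eps_n.\]
Pass to a subsequence such that $y_n$ converges and $\sigma_n\to\sigma$ vaguely. Then $\int W\dd\sigma\le 2C$ and $U_s\sigma_n\to U_s\sigma$ locally uniformly for each $s$. In particular $\sigma\ne0$. The measure $\sigma$ is carried by the tangent space $T\cong\R^d$ of $M$ at $\lim y_n$, and $R_{2^{-k}}\sigma=a_k$ on $\supp\sigma$. So, for $y\in\supp\sigma$,
\[\sigma(B(y,2^{-k}))\le e\,U_{2^{-k}}\sigma(y)\le e\,2^{-k(d-1/2)}U_1\sigma(y).\]
It follows that $\sigma$ vanishes on sets of Hausdorff dimension at most $d-1$. The zero set of a non-zero real analytic function on $T$ is such a set. Since $U_1\sigma-aU_2\sigma$ is real analytic and vanishes on $\supp\sigma$, it vanishes on all of $T$.

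Let $g_s$ be the probability density on $T$ proportional to $e^{-|y|^2/s^2}$. We have shown that $\sigma*g_1=\sqrt2\,\sigma*g_1*g_{\sqrt3}$. Iterating, we get
\[\sigma*g_1(0)=2^{j/2}\,\sigma*g_{\sqrt{1+3j}}(0)\ge2^{j/2}(1+3j)^{-d/2}\,\sigma*g_1(0).\]
This is false for large $j$.\qed

\subsection{Proof of part (2)}
Write $X=G/H$. Let $S$ be the closed commutator subgroup of the identity component $G^0$. We first check that $Z=G/SH$. If $G/SH$ were not profinite, it would have a factor $Gv$ as above. The normal subgroup $S$ acts trivially on the span of $Gv$, so $\Gamma$ would act on $Gv$ through a virtually abelian group. But p.m.p. actions of amenable groups on non-atomic spaces are never strongly ergodic \cite{Sc81}. So $G/SH$ is profinite. It is the maximal profinite factor because $S$ is connected.

By the structure theorem \cite[Theorem 9.19]{HM13}, $S$ is the quotient of a countable product of simply connected compact simple Lie groups by a totally disconnected central subgroup. The images of the factors are permuted by $G$. The orbits are finite, since every conjugation invariant identity neighborhood contains all but finitely many of these images. Grouping them by orbits, we obtain commuting compact connected Lie subgroups $N_1,N_2,\dots$ (possibly trivial) which are normal in $G$ and generate a dense subgroup of $S$. Every identity neighborhood contains the closed group generated by $N_{k+1},N_{k+2},\dots$ for large $k$.

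Define
\[|g|_n=\mu\{x:\ell_n(gx)\ne\ell_n(x)\},\qquad b_\gamma(g)=\mu\{x:w(\gamma,gx)\ne w(\gamma,x)\}.\]
These are continuous functions on $G$ which vanish at $e$, and $|gh|_n\le|g|_n+|h|_n$. For a conjugation invariant probability measure $\omega$ on $G$, put $\rho_{n,\omega}(x)=\omega\{g:\ell_n(gx)=\ell_n(x)\}$. Then $\rho_{n,\omega}(\gamma x)=\omega\{g:\ell_n(\gamma gx)=\ell_n(\gamma x)\}$, so \eqref{w} gives
\[\|\rho_{n,\omega}\circ\gamma-\rho_{n,\omega}\|_1\le\int b_\gamma\dd\omega.\]
The right side does not depend on $n$ and tends to $0$ as $\omega\to\delta_e$. By strong ergodicity, there are an identity neighborhood $U$ and $\eta>0$ such that, for all $n$,
\begin{equation}\label{conc2}
\omega(U)>1-\eta\quad\Longrightarrow\quad\Big\|\rho_{n,\omega}-\int\rho_{n,\omega}\dd\mu\Big\|_1<10^{-3}.
\end{equation}

\textbf{Claim.} Let $N\lhd G$ be a compact connected Lie subgroup, with a bi-invariant metric which is invariant under conjugation by $G$. If its heat kernel satisfies $\omega_s(U)>1-\eta$ for all $s\le t$, then $\int|g|_n\dd\omega_t<1/8$ for all $n$.

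\emph{Proof of the claim.} Otherwise, by continuity, $\int|g|_n\dd\omega_s=1/8$ for some $n$ and $s\in(0,t]$. Then $\rho=\rho_{n,\omega_s}$ has mean $7/8$, so $\mu\{\rho<3/4\}\le8\cdot10^{-3}$ by \eqref{conc2}. Apply Lemma \ref{heat} to $g\mapsto\ell_n(gx)$ and integrate over $x$. This gives $1/8\le96\cdot10^{-3}$, which is false.\hfill$\square$

Choose $k$ such that the closed group $N'$ generated by $N_{k+1},N_{k+2},\dots$ lies in $U$. Apply the claim to $N_{k+1}\cdots N_j$, and let first $t$ and then $j$ tend to infinity. We get $\int|g|_n\dd m_{N'}\le1/8$ for all $n$. Next, apply the claim to $N_1\cdots N_k$ and a small $t>0$. The measure $\omega=\omega_t*m_{N'}$ is absolutely continuous with respect to $m_S$, and $\int|g|_n\dd\omega\le1/4$ for all $n$. Letting $n\to\infty$, we conclude that
\begin{equation}\label{pos}
(m_S\times\mu)\{(g,x):\alpha(gx)=\alpha(x)\}>0.
\end{equation}

The fibers of $q$ are the $S$-orbits, and the conditional measures $\mu_z$ are $S$-invariant. Let $\mathcal E$ be the set of $(x,x')\in X\times_ZX$ with $\alpha(x')\in\Delta\alpha(x)$. The $\mu_{q(x)}$-measure of the $\mathcal E$-class of $x$ is a $\Gamma$-invariant function. It is therefore constant, and positive by \eqref{pos}. So almost every fiber consists of finitely many classes, up to a null set. For the relative product measure, $\mathcal E$ is invariant modulo null sets under $\Gamma$, and hence under $G$. Thus, on almost every fiber, a countable dense subgroup of $S$ permutes the classes modulo null sets. By continuity, so does $S$. As $S$ is connected and transitive on the fiber, there is only one class.

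Therefore $\alpha_*\mu_z$ is carried by a single $\Delta$-orbit for almost every $z$. Let $\beta(z)$ be the least atom of maximal mass of $\alpha_*\mu_z$, for some Borel linear order on $Y$.\qed

\section{Proof of Theorem \ref{B}}

Using countably many disjoint charts which cover $M$ up to a null set, we view $\mu=h(x)\dd x$ as a measure on $\R^d$. Each $\gamma$ is then a $C^1$ diffeomorphism near $\mu$-almost every point. Suppose that $\alpha$ is a non-trivial homomorphism to a modular action. By ergodicity, $\alpha_*\mu$ has no atoms. We take $\alpha$ to be constant on $\{h=0\}$.

Let $c=2^{-d-2}$, and let $\Theta_n(r)$ be the $\mu$-average over $x$ of the proportion of $B(x,r)$ on which $\ell_n$ equals $\ell_n(x)$. This is continuous in $r$. It tends to $1$ as $r\to0$, and for fixed $r$ it tends to $0$ as $n\to\infty$. So there are $r_n\to0$ with $\Theta_n(r_n)=1-c$ for large $n$. Let $J_n(x,v)$ be the indicator of $\ell_n(x+r_nv)=\ell_n(x)$. Passing to a subsequence, assume that $J_n\to\phi$ weak$^*$ in $L^\infty(\mu\times\mathrm{Leb})$. The average of $\phi$ over $x$ and over $|v|<1$ is $1-c$.

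\subsection*{Spectral measures}
By a \emph{kernel} we mean a bounded measurable family $k=(k_x)$ in $L^1(\R^d)$. With $(e_i)$ the standard basis of $\ell^2(\N)$, put
\[T_nk(x)=\int e_{\ell_n(x+r_nv)}k_x(v)\dd v,\qquad\rho_n^k(x)=\langle T_nk(x),e_{\ell_n(x)}\rangle=\int J_n(x,v)k_x(v)\dd v.\]
We have $\|T_nk(x)\|^2=\iint J_n(x+r_nv',v-v')k_x(v)\overline{k_x(v')}\dd v\dd v'$. Integrate against $h(x)\dd x$, substitute $x-r_nv'$ for $x$, and use the continuity of translations in $L^1$. This gives
\[\int\|T_nk\|^2\dd\mu\to\iiint\phi(x,v-v')k_x(v)\overline{k_x(v')}\dd v\dd v'\dd\mu(x).\]
So $\phi(x,\cdot)$ is of positive type for almost every $x$. By Bochner's theorem, it agrees almost everywhere with the Fourier transform of a positive measure $\sigma_x$ of mass at most $1$. Hence
\begin{equation}\label{fourier}
\int\|T_nk\|^2\dd\mu\to\iint|\widehat{k_x}|^2\dd\sigma_x\dd\mu,\qquad\int\rho_n^k\dd\mu\to\iint\widehat{k_x}\dd\sigma_x\dd\mu.
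\end{equation}

For $\gamma\in\Gamma$ put $k^\gamma_x(v)=k_{\gamma x}(D_x\gamma\,v)|\det D_x\gamma|$. We claim that
\begin{equation}\label{equiv}
\rho^k_n(\gamma x)-\rho_n^{k^\gamma}(x)\to0\quad\text{for almost every }x.
\end{equation}
Indeed, almost every $x$ is a density point of the set of those $y$ for which \eqref{w} holds and $w(\gamma,y)=w(\gamma,x)$. For such $x$, the maps $\theta_n(v)=(\gamma(x+r_nv)-\gamma x)/r_n$ converge to $D_x\gamma$ locally in $C^1$, and $J_n(\gamma x,\theta_n(v))-J_n(x,v)\to0$ locally in measure. A change of variables gives \eqref{equiv} when $k_{\gamma x}\in C_c(\R^d)$, and the general case follows by $L^1$-approximation. Taking weak$^*$ limits in \eqref{equiv}, we get $\phi(\gamma x,D_x\gamma\,v)=\phi(x,v)$ almost everywhere. In other words, $\sigma_x$ is the image of $\sigma_{\gamma x}$ under the transpose of $D_x\gamma$.

\subsection*{Equivariant convex bodies}
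Let $V_x$ be the linear span of $\supp\sigma_x$, and let
\[Q_x(v)=\int\min(1,|\xi\cdot v|)\dd\sigma_x(\xi).\]
This continuous function is invariant under translation by $V_x^\perp$, vanishes exactly on $V_x^\perp$, and satisfies $Q_{\gamma x}\circ D_x\gamma=Q_x$. It is non-decreasing along rays, so $\{Q_x<s\}$ is bounded modulo $V_x^\perp$ for small $s>0$. By ergodicity, one value of $s$ works for almost all $x$. For $t>0$, let $k_x$ be the uniform probability density on the symmetric convex set
\[K_x=t\cdot\operatorname{conv}\{v\in V_x:Q_x(v)<s\}+\{v\in V_x^\perp:|v|<1\}.\]
The densities $k_x$ and $k_x^\gamma$ have the same image on $\R^d/V_x^\perp$, so their Fourier transforms agree on $V_x$. By \eqref{fourier}, $T_n(k^\gamma-k)\to0$ in $L^2$. Together with \eqref{equiv}, this shows that $(\rho^k_n)$ is almost invariant. By strong ergodicity, it converges in measure to the constant $\lambda(t)=\iint\widehat{k_x}\dd\sigma_x\dd\mu$.

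The function $\lambda$ is continuous. Its limit at $0$ is $\int\sigma_x(\R^d)\dd\mu\ge1-c$. Its limit at infinity is $\int\sigma_x(\{0\})\dd\mu$, which is less than $1$ because $\phi\not\equiv1$. So we can fix $t$ such that $1-2c<\lambda(t)<1$.

Choose $x$ according to $\mu$, then $v$ uniformly in $K_x$, and put $x'=x+r_nv$. By the continuity of translations, the law of $x'$ tends to $\mu$ in total variation, and $\|k_{x'}-k_x\|_1\to0$ in probability. So, with probability tending to $1$, the label $\ell_n(x)$ occupies a proportion greater than $1-2c$ of $x+r_nK_x$, and $\ell_n(x')$ occupies a proportion greater than $1-2c$ of $x'+r_nK_x$. Both sets contain $(x+x')/2+r_nK_x/2$, which makes up a proportion $2^{-d}=4c$ of each. This forces $\ell_n(x')=\ell_n(x)$. But the probability of this equality is $\int\rho_n^k\dd\mu\to\lambda(t)<1$, a contradiction.\qed

\section{Proofs of Theorems \ref{D} and \ref{E}}

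\subsection{Proof of Theorem \ref{D}}
Spectral gap passes to factors and implies strong ergodicity, so (1) implies (2). Theorem \ref{A}(2) shows that (2) implies (3). Since $G/H$ is non-atomic, (3) implies (4). By Proposition \ref{part}, (4) and (5) are equivalent. From now on we assume that (1) fails, and we construct an approximating sequence on $G/H$.

Give $G$ a bi-invariant Riemannian metric and $G/H$ the quotient metric. We use the following form of a theorem of Benoist and de Saxc\'e \cite[Theorem 1.1]{BdS14}. Let $\omega$ be a probability measure on $G$ whose averaging operator on $L^2(G)\ominus\mathbb C1$ has spectral radius $1$. Then for all $C_1,c_2>0$ there are arbitrarily large $n$ and proper closed subgroups $L<G$ with
\begin{equation}\label{BdS}
\omega^{*n}\{g:\dist(g,L)\le e^{-C_1n}\}>e^{-c_2n}.
\end{equation}

Call a sequence of bounded probability densities \emph{sparse} if its $j$-th term vanishes outside $N_j$ sets of diameter at most $r_j$, where $r_j\to0$ and $\log N_j/\log(1/r_j)\to0$.

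\begin{lemma}\label{sparse}
There is a sparse sequence $(\varphi_j)$ on $G$ such that $\|\varphi_j\circ\gamma-\varphi_j\|_1\to0$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
There is a finite dimensional orthogonal representation $V$ of $G$, without non-zero invariant vectors, in which every proper closed subgroup fixes a unit vector. Otherwise, by the Peter--Weyl theorem, there would be proper closed subgroups whose Haar measures converge to $m_G$. This is impossible, since elements near $e$ whose logarithms generate the Lie algebra generate a dense subgroup \cite[Theorem 2.1]{BG03}.

Let $F\subset\Gamma$ be finite and symmetric with $e\in F$. Let $\omega$ be uniform on $F$, and let $T$ be its averaging operator on $L^2(V)$. Take $n$ and $L$ as in \eqref{BdS}, and an $L$-fixed unit vector $v$. Put $r=C_Ve^{-C_1n}$, where $C_V$ is a Lipschitz constant of the representation, and let $f_0$ be the indicator of $B(v,2r)$. For $g$ as in \eqref{BdS} we have $gB(v,2r)\supset B(v,r)$. So, for large $n$,
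\[\|T^nf_0\|_2\ge2^{-\dim V}e^{-c_2n}\|f_0\|_2\ge e^{-2c_2n}\|f_0\|_2.\]
Hence, for some $i<n$, the unit vector $f=T^if_0/\|T^if_0\|_2$ satisfies
\[\frac1{2|F|^2}\sum_{\gamma,\gamma'\in F}\|f\circ\gamma-f\circ\gamma'\|_2^2=1-\|Tf\|_2^2\le4c_2.\]
It vanishes outside $|F|^n$ balls of radius $2r$ centered on the unit sphere. Let $F$ exhaust $\Gamma$, taking $c_2$ small and $C_1$ large in terms of $F$. The functions $f^2$ form a sparse sequence $(\psi_j)$ on $V$ with $\|\psi_j\circ\gamma-\psi_j\|_1\to0$ for all $\gamma$.

We may assume that $\psi_j$ converges weakly to a probability measure $\nu$ on the unit sphere, which is $G$-invariant. Choose $u_1,\dots,u_k\in\supp\nu$ with the same span as $\supp\nu$. The simple Lie algebra of $G$ acts faithfully on this span. Thus $(u_1,\dots,u_k)$ has a compact invariant neighborhood $\Omega\subset V^k$ consisting of points with finite stabilizers. By compactness there is $c>0$ such that
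\begin{equation}\label{bilip}
|gu-g'u|\ge c\dist(g,g')\qquad\text{whenever }u\in\Omega\text{ and }\dist(g,g')\le c.
\end{equation}
For $u\in\Omega$, put $\varphi_{j,u}(g)=\psi_j^{\otimes k}(gu)$. Then $\int_\Omega\|\varphi_{j,u}\|_1\dd u=\int_\Omega\psi_j^{\otimes k}$ is bounded away from $0$ for large $j$, while
\[\int_\Omega\|\varphi_{j,u}\circ\gamma-\varphi_{j,u}\|_1\dd u\le k\|\psi_j\circ\gamma-\psi_j\|_1\to0.\]
So we can choose $u=u(j)$ such that $\varphi_j=\varphi_{j,u}/\|\varphi_{j,u}\|_1$ satisfies $\|\varphi_j\circ\gamma-\varphi_j\|_1\to0$ for all $\gamma$. If $N_j,r_j$ are the parameters of $\psi_j$, then by \eqref{bilip} the function $\varphi_j$ vanishes outside $O(N_j^k)$ sets of diameter $O(r_j)$.
\end{proof}

Fix a large $j$, and write $\varphi,N,r$ for $\varphi_j$ and its parameters. On $(X,\mu)=(G/H,m_{G/H})$ define
\[\kappa(aH,bH)=\int_H\varphi(ahb^{-1})\dd m_H(h).\]
This is a probability density in each variable, and $\|\kappa(\gamma x,\cdot)-\kappa(x,\cdot)\|_1\le\|\varphi\circ\gamma-\varphi\|_1$ for all $x$. The measure $\nu_y=\kappa(\cdot,y)\mu$ is the image of $\varphi\,m_G$ under $g\mapsto gy$. So it is carried by $N$ sets of diameter at most $r$.

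We color $X$ by correlated sampling \cite{KT02,Ho09}. Let $(y_i,\theta_i)_{i\in\N}$ be independent and uniform in $X\times[0,\sup\varphi]$. Let $c(x)$ be the least $i$ such that $\theta_i<\kappa(x,y_i)$. For each $x$ this exists almost surely, and $y_{c(x)}$ has density $\kappa(x,\cdot)$. Considering the first index accepted by either $x$ or $\gamma x$, we get
\begin{equation}\label{color}
\mathbb P(c(\gamma x)\ne c(x))\le\|\varphi\circ\gamma-\varphi\|_1.
\end{equation}

Let $x$ have law $\mu$, independently of the coloring, and put $y=y_{c(x)}$. Given $y$, the law of $x$ is $\nu_y$. A partition into $N$ sets has entropy at most $\log N$, so $\mathbb E[-\log\nu_y(B(x,r))]\le\log N$, where balls are closed. Put $J=\lfloor\log_5r^{-1/2}\rfloor$. By telescoping, some $s=5^ir$ with $0\le i<J$ satisfies
\[\mathbb E\Big[\log\frac{\nu_y(B(x,5s))}{\nu_y(B(x,s))}\Big]\le\frac{\log N}J.\]
Let $E$ be the set of $x$ such that $\nu_y(B(x,5s))<2\nu_y(B(x,s))$ for $y=y_{c(x)}$. Then $\mathbb E\,\mu(X\setminus E)\le\log N/(J\log2)$, which tends to $0$ as $j\to\infty$.

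Suppose that $x,x'\in E$ have the same color and $2s<\dist(x,x')\le4s$. The balls $B(x,s)$ and $B(x',s)$ are disjoint, and both lie in $B(x,5s)\cap B(x',5s)$. So the sum of their $\nu_y$-measures is less than twice the smaller one, which is absurd.

In view of \eqref{color}, we can thus choose for each $j$ a realization of $(c,E)$ so that Lemma \ref{cluster} applies with $\delta_j=2s\le2\sqrt r$. By Proposition \ref{part}, (5) fails.\qed

\subsection{Proof of Theorem \ref{E}: necessity}
Suppose that $\Gamma\act G$ has an approximating sequence $(\cP_n)$ of finite partitions. By (a), we may refine them so that the diameters of all atoms tend to $0$. Let $(a_t)$ be a non-trivial one-parameter subgroup, rescaled so that $a_t\ne e$ for $0<|t|\le1$. The sets $I_n(x)=\{t\in[-1,1]:xa_t\in\cP_n(x)\}$ lie in $[-\delta_n,\delta_n]$, where $\delta_n\to0$. So for large $n$ and every $x$, the sets $s+I_n(xa_s)$ form a locally finite partition of $\R$ into cells of diameter at most $\delta_n$. In particular, $|I_n(x)|>0$ almost everywhere. Put
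\[F_n(x)=\frac1{|I_n(x)|}\int_{I_n(x)}\operatorname{sgn}(t)\dd t.\]
On each cell of positive measure, $s\mapsto F_n(xa_s)$ is uniformly distributed in $[-1,1]$. Therefore
\begin{equation}\label{flow}
\|F_n\|_2^2\to\frac13,\qquad\Big\|\int_0^1F_n(\,\cdot\,a_s)\dd s\Big\|_2\to0.
\end{equation}
The function $F_n\circ\gamma$ is obtained in the same way from $\gamma^{-1}\cP_n$. Suppose that this partition agrees with $\cP_n$ on $E$. The substitution $(x,t)\mapsto(xa_t,-t)$ gives
\[\int\frac{|\{t\in I_n(x):xa_t\notin E\}|}{|I_n(x)|}\dd m_G(x)=m_G(G\setminus E),\]
and likewise for $\gamma^{-1}\cP_n$. For $x\in E$, compare both $F_n(x)$ and $F_n(\gamma x)$ with the average of $\operatorname{sgn}$ over $\{t\in I_n(x):xa_t\in E\}$. This gives $\|F_n\circ\gamma-F_n\|_1\le6\,m_G(G\setminus E)$. So $(F_n)$ is almost invariant, and \eqref{flow} shows that $(a_t)$ is not rigid.\qed

\subsection{Proof of Theorem \ref{E}: sufficiency}\label{suff}
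Let $K\lhd G$ be closed and totally disconnected, with $G/K$ a Lie group. Let $\mathfrak g$ be its Lie algebra, $d=\dim\mathfrak g$, and $|\cdot|$ a norm on $\mathfrak g$. If $d=0$ then $G$ is profinite, so assume $d\ge1$. The group $G$ is the inverse limit of its Lie quotients $G/K'$ with $K'\subset K$, and all of these have Lie algebra $\mathfrak g$. So we have a continuous map $\exp:\mathfrak g\to G$, and each finite dimensional unitary representation $\pi$ of $G$ has a derivative $\pi'$ defined on $\mathfrak g$. Assume that no non-trivial one-parameter subgroup is rigid.

Let $F_j$ be finite sets increasing to $\Gamma$. Let $\Sigma_j$ be the set of irreducible representations $\pi$ which have a unit vector $\xi_\pi$ with $\sum_{\gamma\in F_j}\|\pi(\gamma)\xi_\pi-\xi_\pi\|^2\le j^{-2}$. Below, $j$ is large, and the constants implied by $\lesssim$ and $\asymp$ depend only on $G$, $\Gamma$ and the choices just made.

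\emph{Step 1. There are $\pi_1,\dots,\pi_d\in\Sigma_j$ such that $\max_i\|\pi_i'(v)\|\gtrsim|v|$ for all $v\in\mathfrak g$.}

The $[0,\infty]$-valued seminorms $p_j(v)=\sup_{\pi\in\Sigma_j}\|\pi'(v)\|$ decrease to a seminorm $p$. For each $j$, an almost invariant sequence in $L^2(G)$ lies asymptotically in the sum of the isotypic components indexed by $\Sigma_j$. On that sum, right translation by $\exp(tv)$ is within $|t|p_j(v)$ of the identity. So if $p(v)=0$, then $(\exp(tv))$ is rigid and $v=0$. Thus $p$ is a norm on the subspace where it is finite, and $p\ge2c|\cdot|$ for some $c>0$.

By compactness of the unit sphere, there is a finite set $\Sigma\subset\Sigma_j$ with $\max_{\pi\in\Sigma}\|\pi'(v)\|\ge c|v|$. Let $\Lambda$ be the compact set of linear functionals on $\mathfrak g$ dominated by $\|\pi'(\cdot)\|$ for some $\pi\in\Sigma$. By the Hahn--Banach theorem, $\max_{\lambda\in\Lambda}|\lambda(v)|\ge c|v|$. Choose $\lambda_1,\dots,\lambda_d\in\Lambda$ with the largest absolute determinant. By Cramer's rule, every $\lambda\in\Lambda$ is a combination of them with coefficients in $[-1,1]$. So $\max_i|\lambda_i(v)|\ge c|v|/d$, and we take $\pi_i$ dominating $\lambda_i$.

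\emph{Step 2. For $\pi\in\Sigma_j$ and $v\in\mathfrak g$, we have $\|\pi'(v)\|^2\asymp\tr(\pi'(v)^*\pi'(v))\asymp\|\pi'(v)\xi_\pi\|^2$, where $\tr$ is the normalized trace.}

For a unit vector $\eta$, put $f_\eta(g)=\|\pi'(v)\pi(g)\eta\|^2=\|\pi'(\Ad(g^{-1})v)\eta\|^2$. This is a quadratic polynomial in the entries of $\Ad(g^{-1})$. On the finite dimensional space of such functions, the supremum norm, the $L^1$ norm and the maximum over $F_{j_0}$ are equivalent for some $j_0$, because $\Gamma$ is dense. By Schur's lemma, $\int f_\eta\dd m_G=\tr(\pi'(v)^*\pi'(v))$ for every $\eta$. Hence
\[\|\pi'(v)\|^2=\max_\eta f_\eta(e)\lesssim\tr(\pi'(v)^*\pi'(v))\lesssim\max_{F_{j_0}}f_{\xi_\pi}\le\big(\|\pi'(v)\xi_\pi\|+\|\pi'(v)\|/j\big)^2.\]
For large $j$ the last term can be absorbed into the left side.

\emph{Step 3. An almost invariant immersion.}

Put $\pi=\bigoplus_i\pi_i$, $\xi=d^{-1/2}\bigoplus_i\xi_{\pi_i}$ and $|v|_j^2=\sum_i\tr(\pi_i'(v)^*\pi_i'(v))$. Then $|\cdot|_j$ is an $\Ad$-invariant Euclidean norm, and $|v|\lesssim|v|_j\asymp\|\pi'(v)\|\asymp\|\pi'(v)\xi\|$. Choose closed normal subgroups $K_j\subset K\cap\ker\pi$ of $G$, with diameters tending to $0$, such that $G_j=G/K_j$ is a Lie group. Give $G_j$ the bi-invariant Riemannian metric defined by $|\cdot|_j$. Let $\dist_j$ be its distance, truncated at $1$, and view it also as a pseudometric on $G$. Put $\delta=j^{-1/4}$. If $\dist_j(x,y)\le3\delta$, then $y\in\exp(v)xK_j$ with $|v|_j=\dist_j(x,y)$. In particular, sets of $\dist_j$-diameter at most $\delta$ have diameter $o(1)$ in $G$.

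Define $\Phi(x)=\pi(x)^{-1}\xi$, so that $\|\Phi(gx)-\Phi(x)\|=\|\pi(g)\xi-\xi\|$. Since $\|e^T-1-T\|\le\|T\|^2/2$ for skew-adjoint $T$, we obtain
\begin{equation}\label{imm}
\begin{aligned}
\|\Phi(\gamma x)-\Phi(x)\|&\le1/j&&\text{for }\gamma\in F_j,\\
\|\Phi(x)-\Phi(y)\|&\asymp\dist_j(x,y)&&\text{if }\dist_j(x,y)\le3\delta.
\end{aligned}
\end{equation}

\emph{Step 4. Rounding.}

Let $\mathcal N\subset G_j$ be a maximal $1/j$-separated set, and let $x\mapsto\bar x$ be a Borel nearest point map onto $\mathcal N$. Since $G_j$ has non-negative Ricci curvature, the Bishop--Gromov inequality shows that every ball of radius $3\delta$ contains at most $(2j)^d$ points of $\mathcal N$.

Take $k=\lceil j^{1/2}\rceil$ independent uniformly random real hyperplanes through the origin in the space of $\pi$. Let the color $c_j(x)$ record on which side of each of them $\Phi(\bar x)$ lies. One hyperplane separates unit vectors $u,u'$ with probability proportional to the angle between them \cite{GW95}, and this probability lies between $\|u-u'\|/4$ and $\|u-u'\|/2$. Let $E_j$ be the set of $x$ such that no $y\in\mathcal N$ with $\delta/2\le\dist_j(\bar x,y)\le3\delta$ has the color of $x$. By \eqref{imm}, there is $c'>0$ such that for \emph{every} $x\in G$ and $\gamma\in F_j$,
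\begin{equation}\label{unif}
\mathbb P(c_j(\gamma x)\ne c_j(x))\lesssim j^{-1/2},\qquad\mathbb P(x\notin E_j)\le(2j)^d\exp(-c'j^{1/4}).
\end{equation}
No two points of $E_j$ of the same color are at distance in $(\delta,2\delta]$. So Lemma \ref{cluster} applies to suitable realizations of $(c_j,E_j)$, and Proposition \ref{part} finishes the proof.\qed

\begin{example}\label{ex}
Let $\Gamma\cong\mathbb F_2$ be a subgroup of $SO(3)$. Its finite index subgroups are dense in $SO(3)$, so $\Gamma$ is dense in $G=SO(3)\times\widehat\Gamma$. We show that $\Gamma\act G$ is orbit equivalent to a profinite action.

Cut $SO(3)$ into sets $P_1,\dots,P_N$ of equal measure and diameter at most $1/n$, and pick $x_i\in P_i$. As in \cite{La71}, the marriage theorem gives, for each free generator $s$, a permutation $\sigma_s$ with $sP_i\cap P_{\sigma_s(i)}\ne\emptyset$ for all $i$. These define an action of $\widehat\Gamma$ on $\{1,\dots,N\}$. The map $\phi_n(z)=x_{z\cdot1}$ satisfies $\dist(\phi_n(sz),s\phi_n(z))\le2/n$. So for any $f\in C(SO(3))$, the functions $\xi_n(x,z)=f(\phi_n(z)^{-1}x)$ are almost invariant. A one-parameter subgroup $(a_t)$ of $G$ lies in $SO(3)$, and $\|\xi_n(\,\cdot\,a_t)-\xi_n\|_2=\|f(\,\cdot\,a_t)-f\|_2$. Hence it is rigid only if it is trivial, and Theorem \ref{E} applies.
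\end{example}

\section{Proofs of Corollaries \ref{C} and \ref{F}}

\subsection{Proof of Corollary \ref{C}}
If $G$ is connected, then the maximal profinite factor of $G/H$ is a point. So Theorems \ref{A}(2) and \ref{B} give one implication. Conversely, by Jones and Schmidt \cite{JS87}, an ergodic nonsingular action which is not strongly ergodic has a non-trivial homomorphism to the relation of eventual agreement on $\{0,1\}^\N$. This is the orbit equivalence relation of the modular action of $\bigoplus_\N\mathbb Z/2\mathbb Z$.\qed

\subsection{Proof of Corollary \ref{F}}
If the action has spectral gap, take $\nu$ to be Haar measure and apply Theorem \ref{D}. Suppose that it does not, and let $\nu$ be arbitrary. By Theorems \ref{D} and \ref{E}, no non-trivial one-parameter subgroup is rigid, so the construction of Section \ref{suff} applies. Restrict $j$ to a subsequence along which the bounds in \eqref{unif} are summable. These bounds are uniform in $x$. By the Borel--Cantelli lemma and Fubini's theorem, there are realizations of the colorings for which the invariant Borel set
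\[D=\{x:\text{for every }\gamma\in\Gamma,\text{ we have }\gamma x\in E_j\text{ and }c_j(\gamma x)=c_j(x)\text{ for all large }j\}\]
is $\nu$-co-null.

Let $\cP_j$ be the partitions from the proof of Lemma \ref{cluster}. They are finite, since there are finitely many colors and distinct classes of one color are $2\delta$ apart. For each $\gamma$ there are permutations $\sigma_{j,\gamma}$ of $\cP_j$ such that every $x\in D$ satisfies $\cP_j(\gamma x)=\sigma_{j,\gamma}\cP_j(x)$ for all large $j$. Let $\Delta<\prod_j\operatorname{Sym}(\cP_j)$ be generated by $\bigoplus_j\operatorname{Sym}(\cP_j)$ and the sequences $(\sigma_{j,\gamma})_j$. Its action on $\prod_j\cP_j$ is modular. The map $x\mapsto(\cP_j(x))_j$ is injective on $D$ and sends $\Gamma$-orbits in $D$ into $\Delta$-orbits. So $\Gamma\act D$ is not antimodular.

For the last assertion, every copy of $\mathbb F_2$ in $SO(3)$ is dense, and by the Tits alternative every dense subgroup contains such a copy. Spectral gap passes from a subgroup to any larger group.\qed

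\end{document}
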